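# A short proof of local existence, with uniqueness, for the fractional $p$-Laplace equation with a superlinear source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gal and Warma proved that $\partial_tu+(-\Delta)_p^su=|u|^{q-2}u+f$, with zero exterior data on an arbitrary bounded open set, has a local strong solution for every $u_0\in L^r$ when $2\le p<q$, $r\ge2$ and $r>N(q-p)/(sp)$. We give a short proof of their full theorem. We truncate the source and show, by an elementary pointwise estimate, that the approximate solutions form a Cauchy sequence. No Sobolev embedding, compact embedding or identification of nonlinear weak limits is needed. The same estimate shows that the solution is unique.

## 1. Introduction

### Setting

Throughout, $\Omega\subset\mathbb R^N$ is an arbitrary bounded open set, and
$$0<s<1,\qquad 2\le p<q<\infty,\qquad 2\le r<\infty,\qquad r>\frac{N(q-p)}{sp}.$$
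Functions on $\Omega$ are extended by zero, and $\|\cdot\|_m$ is the norm of $L^m=L^m(\Omega)$. With the usual normalizing constant $C_{N,p,s}>0$, put
$$Du(x,y)=u(x)-u(y),\qquad K(x,y)=\frac{C_{N,p,s}}{2|x-y|^{N+sp}},\qquad d\mu=K\,dx\,dy\ \text{ on }\mathbb R^{2N}.$$
Let $[u]=\|Du\|_{L^p(\mu)}$, and let $X=W^{s,p}_0(\overline\Omega)=\{u\in L^p:[u]<\infty\}$, with norm $[\,\cdot\,]$. Let $V=X\cap L^r$. Then $X^*=W^{-s,p'}(\Omega)$ and $V^*=X^*+L^{r'}$. The operator $A=(-\Delta)^s_p:X\to X^*$ is given by
$$\langle Au,v\rangle=\iint|Du|^{p-2}Du\,Dv\,d\mu .$$
Writing $g(a)=|a|^{q-2}a$, we study
$$u'+Au=g(u)+f,\qquad u(0)=u_0. \tag{1}$$

As in [GW, Definition 2.1], a *strong solution* on $(0,T_0)$ is a function
$$u\in L^\infty(0,T_0;L^r)\cap L^p(0,T_0;X)\cap L^q(0,T_0;L^q)\cap W^{1,2}_{\rm loc}((0,T_0);L^2)$$
such that $u'\in L^{q'}(0,T_0;V^*)$, the equation holds in $V^*$ for a.e. $t$, and $u(t)\to u_0$ in $L^r$ as $t\downarrow0$.

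We use the exponents
$$\kappa=\frac{sp}N,\qquad \delta=p+\kappa r-q,\qquad \ell=p-2+\kappa r+r,\qquad \theta=\frac{\kappa r(q-2)}{\delta}.$$
The hypothesis $r>N(q-p)/(sp)$ says exactly that $\delta>0$. In particular $\ell>q$.

**Theorem 1.** *There is $c_0=c_0(N,s,p,q,r)>0$ with the following property. Let $u_0\in L^r$ and $f\in W^{1,p'}(0,T;V^*)\cap L^1(0,T;L^r)$, and let $T_0\in(0,T]$ satisfy*
$$T_0\Big(\|u_0\|_r+\int_0^{T_0}\|f\|_r\,dt\Big)^{\theta}\le c_0. \tag{2}$$
*Then (1) has exactly one strong solution on $(0,T_0)$. Moreover,*
$$\begin{aligned}
&|u|^{\frac{r-2}p}u\in L^p(0,T_0;X), &&Au\in L^{p'}(0,T_0;X^*),\\
&t^{1/p}u\in C_w([0,T_0];X), &&\sqrt t\,u'\in L^2(0,T_0;L^2).
\end{aligned} \tag{3}$$

This contains all three parts of the main theorem of Gal and Warma [GW, Theorem 2.3].

**(a)** Suppose $\gamma>0$ and $\xi=\int_0^T\|f\|_r^{1+\gamma}dt<\infty$. Hölder's inequality gives $\int_0^t\|f\|_r\le(t^\gamma\xi)^{1/(1+\gamma)}$. So (2) holds for $T_0=T_\star(\|u_0\|_r,\xi)$, where
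$$T_\star(\rho,\xi)=\min\{T,\ c_0(1+\rho)^{-\theta},\ (1+\xi)^{-1/\gamma}\}.$$

**(b)** For $\gamma=0$, let $t_f$ be the largest $t\le T$ with $\int_0^t\|f\|_r\le1$. Then (2) holds for $T_0=T_f(\|u_0\|_r)$, where
$$T_f(\rho)=\min\{t_f,\ c_0(1+\rho)^{-\theta}\}.$$

**(c)** The additional regularity asserted in [GW] is (3).

Both $T_\star$ and $T_f$ are positive and non-increasing. They involve $T$ only through the necessary restriction $T_0\le T$.

### Previous work

For the semilinear heat equation, the $L^r$ theory is due to Weissler [W] and Brezis and Cazenave [BC]. Akagi [A] proved existence for the classical $p$-Laplacian when $r>N(q-p)/p$. For the fractional $p$-Laplacian, see Vázquez [V] for the equation without a source, and Giacomoni and Tiwari [GT] for nonlinear sources with bounded initial data on smooth domains.

The only proof of (a)–(c) known to me is that of [GW], which follows Akagi's scheme. It constrains the flow to a ball of $L^r$ by adding an indicator function to the energy. It then takes Yosida approximations of both the source and the test function $|u|^{r-2}u$, removes these and the constraint, and finally approximates the data. This requires the Sobolev inequality, two passages to the limit by compact embeddings, and monotonicity arguments to identify the weak limits.

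### What is new

The new ingredient is the weighted inequality (6), proved in a few lines from Chebyshev's inequality. The idea is that a nonlocal operator cannot degenerate where $|u|$ is large. If $|u(x)|$ is large and $\|u\|_r$ is bounded, then $|u(x)-u(y)|$ is large for all $y$ outside a small set.

As a result, $g-A$ satisfies a one-sided Lipschitz estimate in $L^2$ (Lemma 3), a local monotonicity property in the spirit of [LR]. Its coefficient is controlled by the basic $L^r$ estimate. Gronwall's lemma therefore replaces all the compactness arguments, and a single sequence of approximate solutions converges strongly. Uniqueness among all strong solutions and the explicit, domain-independent time (2) come with no further tools. Neither is in [GW]. The cases $sp<N$, $sp=N$ and $sp>N$ are treated together.

As in [A, GW], the a priori estimates come from testing with $|u|^{r-2}u$ and with $u'$. Beyond basic functional analysis, we quote only the following textbook result, which is also the starting point of [GW].

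**Brezis's theorem** [B, Theorem 3.6 and Proposition 3.12]. *Let $H$ be a Hilbert space and let $\varphi:H\to[0,\infty]$ be convex and lower semicontinuous, with dense domain. Let $B:H\to H$ be globally Lipschitz, $F\in L^2(0,T;H)$ and $u_0\in H$. Then there is $u\in C([0,T];H)\cap W^{1,2}_{\rm loc}((0,T];H)$ with $u(0)=u_0$ and*
$$h:=Bu+F-u'\in\partial\varphi(u)\quad\text{a.e.}$$
*The function $\varphi(u)$ is integrable on $(0,T)$ and locally absolutely continuous on $(0,T]$, with derivative $(h,u')_H$. It is continuous at $0$ if $\varphi(u_0)<\infty$.*

## 2. Elementary inequalities

If $E\subset\mathbb R^N$ has measure at most $a\in(0,\infty)$, then for every $x$
$$\int_{\mathbb R^N\setminus E}K(x,y)\,dy\ge c\,a^{-\kappa},\qquad c=c(N,s,p)>0. \tag{4}$$
Indeed, on the ball of volume $2a$ centred at $x$ we have $K(x,\cdot)\ge ca^{-1-\kappa}$, and at least half of this ball lies outside $E$. This bound appears in Savin and Valdinoci [SV, Lemma A.1].

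Taking $E=\Omega$ gives $\|u\|_p\le C[u]$ for every measurable $u$ vanishing outside $\Omega$. Hence $X\hookrightarrow L^2$, and $D$ identifies $X$ with a closed subspace of $L^p(\mu)$. In particular $X$ is reflexive, and a jointly measurable $v$ with $\int_0^T[v]^p\,dt<\infty$ belongs to $L^p(0,T;X)$.

Put
$$I(u,w)=\iint|Du|^{p-2}|Dw|^2\,d\mu,$$
where $|Du|^{p-2}=1$ if $p=2$. The first inequality below is a classical Gagliardo–Nirenberg inequality. The second is its weighted companion.

**Lemma 2.** *Let $b,M>0$, $\int|u|^b\le M$ and $w\in L^2$. Then, with $C=C(N,s,p,b)$,*
$$\int|u|^{p+\kappa b}\le CM^\kappa[u]^p, \tag{5}$$
$$\int|u|^{p-2+\kappa b}w^2\le CM^\kappa I(u,w)+\frac{\|w\|_2^2}{M}\int|u|^{p-2+\kappa b+b}. \tag{6}$$

*Proof.* Fix $x$ with $u(x)\ne0$. For a function $h$, let $E_h=\{y:|h(y)|>|h(x)|/2\}$. For $y\notin E_h$ we have $|Dh(x,y)|\ge|h(x)|/2$.

By Chebyshev's inequality, $|E_u|\le2^bM|u(x)|^{-b}$. So (4) with $E=E_u$ gives
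$$\int|Du|^pK\,dy\ge cM^{-\kappa}|u(x)|^{p+\kappa b}.$$
Integrating in $x$ proves (5).

The points where $w(x)^2\le M^{-1}\|w\|_2^2|u(x)|^b$ contribute at most the last term of (6). At any other point with $u(x)\neq0$, Chebyshev's inequality gives
$$|E_w|\le 4\|w\|_2^2/w(x)^2\le4M|u(x)|^{-b}.$$
So (4) with $E=E_u\cup E_w$ gives
$$\int|Du|^{p-2}|Dw|^2K\,dy\ge cM^{-\kappa}|u(x)|^{p-2+\kappa b}w(x)^2 .$$
Integrating over these points proves (6). ∎

The hypothesis $\delta>0$ enters through
$$a^{q-2}\le\varepsilon a^{p-2+\kappa r}+\varepsilon^{-(q-2)/\delta}\qquad(a\ge0,\ \varepsilon>0), \tag{7}$$
which follows by considering $a^\delta\ge1/\varepsilon$ and $a^\delta<1/\varepsilon$ separately. Combine (7), for small $\varepsilon$, with Lemma 2 for $b=r$ and $M=R^r$. For all $\eta,R>0$ we get
$$\|w\|_q^q\le\eta[w]^p+C_{\eta,R}\|w\|_2^2\qquad\text{if }\|w\|_r\le R, \tag{8}$$
$$\int|u|^{q-2}w^2\le\eta I(u,w)+C_{\eta,R}\big(1+\|u\|_\ell^\ell\big)\|w\|_2^2\qquad\text{if }\|u\|_r\le R. \tag{9}$$
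In particular, (8) shows that $V\hookrightarrow L^q$.

**Lemma 3.** *Let $u\in V\cap L^\ell$ and $v\in V$ satisfy $\|u\|_r,\|v\|_r\le R$, and let $w=u-v$. Then, with $c=c(p)>0$,*
$$\int\big(g(u)-g(v)\big)w-\langle Au-Av,w\rangle\le-c[w]^p+C_R\big(1+\|u\|_\ell^\ell\big)\|w\|_2^2 .$$

*Proof.* For $m\ge2$ and $a,h\in\mathbb R$,
$$\big(|a|^{m-2}a-|a-h|^{m-2}(a-h)\big)h=(m-1)h^2\int_0^1|a-\lambda h|^{m-2}d\lambda .$$
The integral is continuous, positive and homogeneous of degree $m-2$ in $(a,h)\ne(0,0)$. So the expression lies between two positive multiples of $|a|^{m-2}h^2+|h|^m$. Taking $m=p$ and then $m=q$ gives
$$\langle Au-Av,w\rangle\ge2c\big(I(u,w)+[w]^p\big),\qquad \int\big(g(u)-g(v)\big)w\le C\int\big(|u|^{q-2}w^2+|w|^q\big).$$
Now apply (9), and (8) with $2R$ in place of $R$, both with $\eta=c/C$. ∎

## 3. Proof of Theorem 1

Write $Q=\Omega\times(0,T_0)$.

### Step 1. Truncation

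Let $\tau_n(a)=\max\{-n,\min\{a,n\}\}$. The function $g_n=g\circ\tau_n$ is globally Lipschitz. Reflect $f$ evenly at $0$ and $T$ and mollify in time. This gives $f_n\in C^1([0,T];L^r)$ with $f_n\to f$ in both $W^{1,p'}(0,T;V^*)$ and $L^1(0,T;L^r)$.

The convex functional $\varphi=\frac1p[\,\cdot\,]^p$ on $L^2$ is lower semicontinuous by Fatou's lemma, and its domain $X$ is dense. If $h\in\partial\varphi(u)$, differentiating $\varphi(u+\lambda v)$ at $\lambda=0$ gives $\int hv=\langle Au,v\rangle$ for all $v\in X$. Brezis's theorem therefore provides
$$u_n\in C([0,T_0];L^2)\cap W^{1,2}_{\rm loc}((0,T_0];L^2)\cap L^p(0,T_0;X)$$
with
$$u_n'+Au_n=g_n(u_n)+f_n,\qquad u_n(0)=u_0. \tag{10}$$

If $\beta:\mathbb R\to\mathbb R$ is Lipschitz and $\beta(0)=0$, then $v\mapsto\beta(v)$ maps $X$ into $X$. Also, $v\mapsto\int_\Omega\int_0^{v(x)}\beta(a)\,da\,dx$ is $C^1$ on $L^2$, with gradient $\beta(v)$. This justifies the tests and chain rules below.

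### Step 2. The $L^r$ estimate

Let $\Psi(a)=|a|^{(r-2)/p}a$. Fix $k\ge n$ and put
$$\beta=|\tau_k|^{r-2}\tau_k,\qquad\psi=\Psi\circ\tau_k .$$
These functions are Lipschitz and non-decreasing, and $\beta'=2c_1(\psi')^p$ a.e., where $2c_1=(r-1)\big(\frac p{p+r-2}\big)^p$. For $a>b$, Hölder's inequality applied to $\int_b^a\psi'$ gives
$$2c_1|\psi(a)-\psi(b)|^p\le(a-b)^{p-1}\big(\beta(a)-\beta(b)\big).$$
With $z=\tau_k(u_n)$, it follows that $\langle Au_n,\beta(u_n)\rangle\ge2c_1[\Psi(z)]^p$. This is the Stroock–Varopoulos argument, also used in [GW].

The function $Y(t)=r\int_\Omega\int_0^{u_n(x,t)}\beta(a)\,da\,dx$ is continuous on $[0,T_0]$ and locally absolutely continuous on $(0,T_0]$. It satisfies $\|z\|_r^r\le Y$ and $Y(0)\le\|u_0\|_r^r$. Test (10) with $\beta(u_n)$. Since $|g_n(u_n)|\le|z|^{q-1}$, we get
$$\frac1rY'+2c_1[\Psi(z)]^p\le\int|z|^{q+r-2}+\|f_n\|_r\|z\|_r^{r-1}. \tag{11}$$

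Let $R>0$, and consider a time at which $Y\le R^r$. For $b=pr/(p+r-2)$ we have $|\Psi(z)|^b=|z|^r$ and $|\Psi(z)|^{p+\kappa b}=|z|^\ell$. So (5), applied to $\Psi(z)$, gives
$$\|z\|_\ell^\ell\le C_1R^{\kappa r}[\Psi(z)]^p. \tag{12}$$
Take $a=|z|$ and $\varepsilon=c_1/(C_1R^{\kappa r})$ in (7), multiply by $|z|^r$ and integrate:
$$\int|z|^{q+r-2}\le c_1[\Psi(z)]^p+C_2R^{\theta+r}. \tag{13}$$
Here $C_1$ and $C_2=(C_1/c_1)^{(q-2)/\delta}$ depend only on $N,s,p,q,r$.

Now define $R$ and $c_0$ by
$$2rC_2R^\theta T_0=1,\qquad c_0=(2rC_2)^{-1}(4r)^{-\theta}.$$
Then (2) reads $\|u_0\|_r+\int_0^{T_0}\|f\|_r\le R/(4r)$. Discarding finitely many $n$, we may assume
$$\|u_0\|_r+\int_0^{T_0}\|f_n\|_r<\frac R{2r}.$$
As long as $Y\le R^r$ on $[0,t]$, (11) and (13) give
$$Y(t)+rc_1\int_0^t[\Psi(z)]^p\le\|u_0\|_r^r+\frac{t}{2T_0}R^r+rR^{r-1}\int_0^t\|f_n\|_r<R^r .$$
By continuity $Y$ never reaches $R^r$, so this estimate and (12) hold up to time $T_0$. Let $k\to\infty$. By Fatou's lemma, for all $t\in[0,T_0]$,
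$$\|u_n(t)\|_r^r+rc_1\int_0^t[\Psi(u_n)]^p\le\|u_0\|_r^r+\frac{t}{2T_0}R^r+rR^{r-1}\int_0^t\|f_n\|_r\le R^r, \tag{14}$$
and
$$\int_0^{T_0}\|u_n\|_\ell^\ell\,dt\le C. \tag{15}$$
From now on, constants may depend on the data but not on $n$.

### Step 3. The sequence is Cauchy

Let $e_n=g_n(u_n)-g(u_n)$. Then
$$|e_n|^{q'}\le|u_n|^q\mathbf 1_{\{|u_n|>n\}}\le n^{q-\ell}|u_n|^\ell,$$
so $e_n\to0$ in $L^{q'}(Q)$ by (15).

Subtract the equations for $u_n$ and $u_j$, and test with $w=u_n-u_j$. Lemma 3 gives
$$\frac12\frac d{dt}\|w\|_2^2+c[w]^p\le C\big(1+\|u_n\|_\ell^\ell\big)\|w\|_2^2+\|f_n-f_j\|_2\|w\|_2+\|e_n-e_j\|_{q'}\|w\|_q .$$
By (14) and (15), $w$ is bounded in $L^\infty(0,T_0;L^2)$ and in $L^q(Q)$. So the last two terms tend to $0$ in $L^1(0,T_0)$ as $n,j\to\infty$. The coefficient of $\|w\|_2^2$ is bounded in $L^1(0,T_0)$ by (15), and $w(0)=0$.

By Gronwall's lemma, $(u_n)$ is Cauchy in $C([0,T_0];L^2)\cap L^p(0,T_0;X)$. By (8), it is also Cauchy in $L^q(Q)$. Let $u$ be its limit.

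On any measure space, the map $h\mapsto|h|^{m-2}h$ is continuous from $L^m$ to $L^{m'}$ for $m\ge2$. Applying this to $Du_n$ and to $u_n$ gives
$$Au_n\to Au\ \text{ in }L^{p'}(0,T_0;X^*),\qquad g_n(u_n)=g(u_n)+e_n\to g(u)\ \text{ in }L^{q'}(Q).$$
Since $q'<p'$ and $V\hookrightarrow L^q$, (10) shows that $u_n'\to g(u)+f-Au$ in $L^{q'}(0,T_0;V^*)$. Hence $u'$ belongs to this space and the equation in (1) holds.

By Fatou's lemma, (14) and (15) hold with $u,f$ in place of $u_n,f_n$. Thus
$$u\in L^\infty(0,T_0;L^r)\cap L^\ell(Q),\qquad\Psi(u)\in L^p(0,T_0;X),\qquad\limsup_{t\downarrow0}\|u(t)\|_r\le\|u_0\|_r .$$
As $t\downarrow0$, $u(t)\to u_0$ in $L^2$, hence weakly in $L^r$. The last inequality and uniform convexity make this convergence strong in $L^r$.

### Step 4. Time regularity

Let $G_n(a)=\int_0^ag_n$, so that $0\le G_n(a)\le|a|^q/q$, and put
$$J_n=\frac1p[u_n]^p-\int G_n(u_n)-\langle f_n,u_n\rangle .$$
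By the chain rule in Brezis's theorem, $J_n$ is locally absolutely continuous on $(0,T_0]$ and
$$J_n'=-\|u_n'\|_2^2-\langle f_n',u_n\rangle. \tag{16}$$
The $f_n$ are bounded in $W^{1,p'}(0,T;V^*)\hookrightarrow L^\infty(0,T;V^*)$, and $\|u_n\|_V\le[u_n]+R$. By Step 3, the $u_n$ are bounded in $L^p(0,T_0;X)$. So the last term of (16) is bounded in $L^1(0,T_0)$. Also, (8) and Young's inequality give
$$\Big|J_n-\frac1p[u_n]^p\Big|\le\frac1{2p}[u_n]^p+C .$$
Integrating (16) over $(\sigma,t)$, where $0<\sigma<t\le T_0$, therefore gives
$$\int_\sigma^t\|u_n'\|_2^2+\frac1{2p}[u_n(t)]^p\le[u_n(\sigma)]^p+C .$$
Now integrate over $\sigma\in(0,t)$:
$$\int_0^t\sigma\|u_n'(\sigma)\|_2^2\,d\sigma+\frac t{2p}[u_n(t)]^p\le C .$$

Since $u_n'\to u'$ in distributions, we obtain $\sqrt t\,u'\in L^2(Q)$. In particular $u\in W^{1,2}_{\rm loc}((0,T_0];L^2)$. By Fatou's lemma, $t^{1/p}u(t)$ is bounded in $X$ on all of $[0,T_0]$. It is continuous in $L^2$ and $X$ is reflexive, so it is weakly continuous in $X$. Hence $u$ is a strong solution and satisfies (3).

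### Step 5. Uniqueness

Let $v$ be any strong solution with the same data, and let $w=u-v$. Enlarge $R$ so that it also bounds $\|v(t)\|_r$. Lemma 3 requires only $u$ to lie in $L^\ell$, so
$$\frac d{dt}\|w\|_2^2\le C\big(1+\|u\|_\ell^\ell\big)\|w\|_2^2\quad\text{a.e.}$$
The coefficient is integrable on $(0,T_0)$, and $\|w(t)\|_2\to0$ as $t\downarrow0$. By Gronwall's lemma, $w=0$. This completes the proof of Theorem 1. ∎

## 4. Complement: blow-up

This section is not needed for Theorem 1. It shows that the second result of Gal and Warma [GW, Theorem 2.5] also follows quickly, by a version of their potential-well argument.

Assume $\|v\|_q\le C_*[v]$ for all $v\in X$, and put
$$\mathcal E(v)=\tfrac1p[v]^p-\tfrac1q\|v\|_q^q,\qquad\alpha=C_*^{-q/(q-p)},\qquad E_0=\big(\tfrac1p-\tfrac1q\big)\alpha^p .$$

**Corollary 4.** *Let $f=0$, and let $u_0\in V$ satisfy $\mathcal E(u_0)<E_0$ and $[u_0]>\alpha$. Put $\lambda=\max\{\mathcal E(u_0),0\}/E_0<1$. Then the maximal existence time satisfies*
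$$t_*\le\frac{q\,|\Omega|^{q/2-1}\|u_0\|_2^{2-q}}{(q-2)(q-p)(1-\lambda)},$$
*and $\|u(t)\|_r^\theta\ge c_0/(t_*-t)$ for $0\le t<t_*$.*

The bound on $t_*$ in [GW] is asserted for some value of a parameter $\beta>\alpha$, and it tends to infinity as $\beta\downarrow\alpha$. So it follows as well.

*Proof.* Since $u_0\in X$, $J_n$ is continuous at $0$. By (16), for $t\le T_0$,
$$\mathcal E(u_n(t))\le J_n(t)\le J_n(0)\to\mathcal E(u_0).$$
By (8), upper bounds on $\mathcal E$ and on the $L^r$ norm give a bound in $V$. Also by (8), convergence in $L^2$ implies convergence in $L^q$ on bounded subsets of $V$. Hence $\mathcal E(u(t))\le\mathcal E(u_0)$ and $u\in C([0,T_0];L^q)$.

Step 5 uses the initial value only in $L^2$, so restarting at any time reproduces $u$. On compact subintervals of $[0,t_*)$ the norm $\|u(t)\|_r$ is bounded, so we can restart with a fixed time step. Both conclusions therefore hold on $[0,t_*)$.

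The hypotheses give $\|u_0\|_q^q>\alpha^p$. If $\|u(t)\|_q^q=\alpha^p=(C_*\alpha)^q$ at some time, then $[u(t)]\ge\alpha$ and $\mathcal E(u(t))\ge E_0$, a contradiction. So $\|u\|_q^q>\alpha^p$ throughout, and $p\,\mathcal E(u)\le\lambda pE_0\le\lambda(1-\frac pq)\|u\|_q^q$. Testing (1) with $u$ and using Hölder's inequality gives
$$\frac12\frac d{dt}\|u\|_2^2=\Big(1-\frac pq\Big)\|u\|_q^q-p\,\mathcal E(u)\ge(1-\lambda)\Big(1-\frac pq\Big)|\Omega|^{1-q/2}\|u\|_2^q .$$
Integration gives the bound on $t_*$. Finally, if $(t_*-t)\|u(t)\|_r^\theta<c_0$, then Theorem 1, started at time $t$, would continue $u$ beyond $t_*$. ∎
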